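# Holomorphic maps sharing the pull-back of a measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh determined the polynomials $f,g$ such that $f^*\mu/\deg f=g^*\mu/\deg g$ for some probability measure $\mu$ with compact support in $\mathbb C$. We solve this equation for all rational functions of different degrees, and more generally for holomorphic maps of different degrees between compact Riemann surfaces of any genus. A solution with infinite support exists if and only if $f\circ g^{-1}$ is semiconjugate to a rational function or to an affine correspondence of Chebyshev or Lattès type. For each resulting measure without atoms we find all pairs that share its pull-back. We also treat equal degrees under a hypothesis that includes Dinh's.

## 1. Introduction

Let $X,Y$ be compact connected Riemann surfaces. A *pair* on $Y$ consists of two non-constant holomorphic maps $f,g:X\to Y$. We write $d=\deg f$, $e=\deg g$ and $\kappa=d/e$. A *solution* for the pair is a probability measure $\mu$ on $Y$ such that
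$$\frac1d f^*\mu=\frac1e g^*\mu. \tag{1}$$
For a rational function $P$ of degree at least 2, $P^n$ denotes its $n$-th iterate and $\mu_P$ its measure of maximal entropy.

### Known results

Dinh [D1, Théorème 1] treated polynomials $f,g$ having a solution with compact support in $\mathbb C$. He proved that $f=F\circ Q$ and $g=G\circ Q$ with $\deg Q=\gcd(d,e)$, where one of $F,G$ is the identity, or, in a suitable coordinate, both are monomials or both are Chebyshev polynomials up to sign. Later work went in three directions.

* **Polynomials.** Dinh [D2] and Pakovich [P1] extended this to polynomials sharing the preimages of infinite compact sets. Their methods are restricted to polynomials. The corresponding problem for rational functions is described as largely unresolved in [P3].
* **Measures of maximal entropy.** Levin [Le] and Levin–Przytycki [LP] characterised the equality $\mu_f=\mu_g$; see also Ye [Y] and Pakovich [P2]. Dujardin–Favre–Gauthier [DFG] and Ji–Xie [JX] studied local maps relating two such measures. All these results assume that the measure comes from a rational map.
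* **Correspondences.** Bellaïche [B] studied finite completely invariant sets, and Pakovich [P3] those contained in a finitely generated field. Dinh–Kaufmann–Wu [DKW] studied the dynamics when $d=e$ and there is no invariant measure.

### New results

We assume nothing about the maps, the genera, or the origin of the measure.

A *model* is one of the following maps $\pi:\mathbb C\to\mathbb P^1$, together with a measure $\ell$ on $\mathbb C$.

* *Chebyshev model:* $\pi=\cos$, and $\ell$ is length on $\mathbb R$.
* *Lattès model:* $\pi:\mathbb C\to\mathbb C/\Gamma\cong\mathbb P^1$, and $\ell$ is area. Here $\Gamma$ is a discrete cocompact group of orientation-preserving isometries that contains a non-trivial rotation. Its translation lattice is denoted $\Lambda$.

Let $\nu_\pi$ be the probability measure without atoms for which $\pi^*\nu_\pi$ is proportional to $\ell$. It is the measure of maximal entropy of a Chebyshev or Lattès map.

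Let $A:Y\to\mathbb P^1$ be non-constant and holomorphic. A pair is *flat over* $(A,\pi)$ if, on some domain in $X$, there is a non-constant holomorphic function $\zeta$ with
$$A\circ g=\pi(\zeta),\qquad A\circ f=\pi(a\zeta+b).$$
In the Chebyshev model we require $a=\kappa$ and $b\in\mathbb R$. In a Lattès model we require that $|a|^2=\kappa$ and that $a\Lambda$ be commensurable with $\Lambda$, and $b\in\mathbb C$ is arbitrary.

**Theorem 1.** *For a pair with $d>e$, the following are equivalent.*

1. *There is a solution with infinite support, or there are two distinct solutions.*
2. *There is a solution without atoms.*
3. *There is a non-constant holomorphic map $A:Y\to\mathbb P^1$ such that either*
   * *(a) $A\circ f=P\circ A\circ g$ for a rational function $P$, or*
   * *(b) the pair is flat over $(A,\pi)$ for some model $\pi$.*

*The solution without atoms is unique. It equals $A^*\mu_P/\deg A$ in case (a) and $A^*\nu_\pi/\deg A$ in case (b).*

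In particular, under these conditions $e$ divides $d$ unless the pair is flat. The next theorem shows that a single rational function or model accounts for all pairs with a given solution, including pairs of equal degrees.

**Theorem 2.** *Let $\mu$ have no atoms and be a solution for at least one pair with $d\ne e$. Then there is a non-constant holomorphic map $A:Y\to\mathbb P^1$, depending only on $\mu$, such that one of the following holds.*

* *(a) $\mu=A^*\mu_P/\deg A$ for a rational function $P$, and an arbitrary pair with $d\ge e$ has solution $\mu$ if and only if*
$$P^n\circ A\circ f=P^{n+j}\circ A\circ g\quad\text{for some }n,j\ge0 .$$
* *(b) $\mu=A^*\nu_\pi/\deg A$ for a model $\pi$, and an arbitrary pair has solution $\mu$ if and only if it is flat over $(A,\pi)$.*

**Theorem 3.** *For a pair with $d=e$, the following are equivalent.*

1. *There are two distinct solutions, at least one of which has an atom.*
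2. *There is a non-constant holomorphic map $A:Y\to\mathbb P^1$ such that either $A\circ f=c\cdot(A\circ g)$ with $c\in\mathbb C^*$, or the pair is flat over $(A,\cos)$.*

**Corollary 4.** *Let $f,g$ be non-constant meromorphic functions on $X$ with proportional pole divisors and $d\ge e$. Suppose that $f^{-1}(E)=g^{-1}(E)$ for a compact set $E\subset\mathbb C$ of positive capacity. Then either $A\circ f=P\circ A\circ g$ for non-constant rational functions $A,P$, or the pair is flat.*

### Scope and sharpness

The Dirac mass $\delta_\infty$ is a solution for every pair of polynomials. So one solution with finite support does not suffice in Theorem 1. For the same reason, Dinh's hypothesis implies condition 1 of Theorem 1 or of Theorem 3.

For polynomials, Dinh's normal form needs no auxiliary map $A$. We do not reprove that refinement, which is false for rational functions. Take
$$g=z-z^{-1},\qquad f=c(z^2-z^{-2}),\qquad A=z^2,\qquad P=c^2z(z+4),\qquad c\neq0 .$$
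Then $A\circ f=P\circ A\circ g$, so there is a solution with compact support in $\mathbb C$. But $f$ is not a function of $g$, because $z\mapsto-1/z$ preserves $g$ and changes the sign of $f$.

Pairs of equal degrees are not classified here beyond Theorems 2 and 3. A full classification would have to include Hecke correspondences, for which hyperbolic area is a solution.

### Method

As in Levin [Le], we separate measures with finitely many local symmetries from those with infinitely many. The main new step, in §4, constructs $P$ in the first case. Ramification defines a pseudo-distance between the curves commensurable with $Y$, and the correspondence contracts it by the factor $e/d$. In the second case (§5) we build a global affine structure and identify it by Hodge theory.

## 2. Preliminaries

Pull-backs of measures count preimages with multiplicity. Thus $h^*dd^cu=dd^c(u\circ h)$, and $h_*h^*\mu=(\deg h)\mu$ for maps of compact surfaces. We use the following facts.

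**(F1)** The pairs $(f,g)$ and $(f\circ Q,g\circ Q)$ have the same solutions. So the solutions depend only on the image curve of $(g,f)$ in $Y\times Y$.

**(F2)** If $\nu$ is a solution for $(A\circ f,A\circ g)$, then $A^*\nu/\deg A$ is a solution for $(f,g)$.

**(F3)** The atomic and non-atomic parts of a solution each satisfy (1).

**(F4)** (Montel.) Fix a metric on $Y$ and $\varepsilon>0$. The holomorphic maps from a domain to $Y$ that each omit three points at mutual distance at least $\varepsilon$ form a normal family.

**(F5)** Let $\tau$ be a germ with $\tau(0)=0$ and $\tau'(0)=1$. If $\tau$ preserves a finite measure without atoms whose support contains $0$, then $\tau=\mathrm{id}$. Indeed, otherwise a punctured neighbourhood of $0$ is covered by Leau–Fatou petals. A compact subset of a petal is carried injectively into arbitrarily small discs about $0$ by iterates of $\tau$ or $\tau^{-1}$, so it has measure zero.

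**(F6)** Suppose that each element of a finite group of automorphisms sends a non-constant meromorphic function $B$ to a function $cB^{\pm1}$ with $|c|=1$. Then $B_1+B_1^{-1}$ is invariant for some $B_1=c_1B^l$ with $|c_1|=1$ and $l\ge1$. To see this, choose $l$ to kill the rotations. The remaining elements all act by one inversion, which $c_1$ normalises.

An *orbit* is a class of the equivalence relation on $Y$ generated by $f(x)\sim g(x)$.

**Lemma 2.1.** *If $d>e$, every purely atomic solution has finite support. If $d=e$, the orbit of an atom of a solution is finite, and the normalised restriction to that orbit is a solution with rational masses.*

*Proof.* Let $n(s)$ be the number of atoms of mass $s$. Only finitely many atoms are critical values. So for small $s$, counting the atoms of mass $s$ in $f^*\mu=\kappa g^*\mu$ gives $d\,n(s)=e\,n(s/\kappa)$. The atoms of masses $s,s/\kappa,s/\kappa^2,\dots$ therefore carry equal total masses. If $\kappa>1$, this forces $n(s)=0$ for all small $s$.

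If $d=e$, then $\deg_xf\cdot\mu(\{f(x)\})=\deg_xg\cdot\mu(\{g(x)\})$ for all $x$. So the masses along the orbit of an atom are positive, have rational ratios, and change only across finitely many $x$. They take finitely many values, so the orbit is finite. Restriction to an orbit preserves (1). ∎

**Lemma 2.2.** *Let $\Sigma\subset Y$ be finite and $0\neq v\in H^1(Y\setminus\Sigma,\mathbb C)$. Suppose that $f^*v=a\,g^*v$ on the complement of a finite subset of $X$. Then one of the following holds.*

* *The residue divisor $D$ of $v$ is non-zero, $f^*D=a\,g^*D$, and $|a|=\kappa$.*
* *There is a holomorphic 1-form $\eta\ne0$ on $Y$ with $f^*\eta$ proportional to $g^*\eta$, and $|a|^2=\kappa$.*

*Proof.* Taking residues gives $f^*D=a\,g^*D$. Pull-back multiplies the sum of the absolute values of the coefficients of a divisor by the degree of the map. So $|a|=\kappa$ if $D\neq0$.

If $D=0$, represent $v$ by a harmonic form $\eta_1+\bar\eta_2$ on $Y$, with $\eta_1,\eta_2$ holomorphic. Restriction from $H^1(X)$ to the complement of a finite set is injective, and pull-backs of harmonic forms are harmonic. Hence $f^*\eta_1=a\,g^*\eta_1$ and $f^*\eta_2=\bar a\,g^*\eta_2$. Comparing $L^2$ norms for a non-zero $\eta_i$ gives $d=|a|^2e$. ∎

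Arguments similar to the next one appear in [B] and [K].

**Lemma 2.3.** *Let $D\ne0$ be a divisor of degree zero with complex coefficients, such that $f^*D=a\,g^*D$ with $a=p/q\in\mathbb Q$.*

1. *If no non-zero holomorphic 1-form satisfies $f^*\eta=a\,g^*\eta$, then $(B\circ f)^q=c\,(B\circ g)^p$ for a non-constant meromorphic function $B$ and some $c\in\mathbb C^*$.*
2. *If $\kappa>1$ and $a=\pm\kappa$, such a $B$ exists with $c=1$. The normalised pull-back by $B$ of arc length on the unit circle is then a solution.*

*Proof.* The conditions on $D$ are linear with integer coefficients, so we may take $D$ integral. The homomorphism $qf^*-pg^*:\mathrm{Pic}^0Y\to\mathrm{Pic}^0X$ is injective on the tangent space $H^{0,1}(Y)$, so its kernel is finite. This kernel contains the class of $D$. Hence a multiple of $D$ is the divisor of a function $B$, which proves 1.

In 2, a form as in 1 would give $a^2=\kappa$, which is false. Since $p\ne q$, we can rescale $B$ to get $c=1$. The last assertion holds because $z\mapsto z^n$ pulls arc length back to $|n|$ times itself. ∎

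## 3. Inverse branches

In §§3–5, except in §4.1 and §4.2, we assume that $d>e$ and that $\mu$ is a solution without atoms. Its support $J$ has no isolated points. Lemmas 3.1 and 3.2 are versions of known equidistribution results [D2, DS], obtained by the method of Lyubich and Freire–Lopes–Mañé. We prove them in the form we need.

Let $X_n$ be the normalisation of the possibly reducible curve of chains $(x_1,\dots,x_n)\in X^n$ with $g(x_i)=f(x_{i+1})$. The maps $f_n=f(x_1)$ and $g_n=g(x_n)$ have degrees $d^n$ and $e^n$. Put $X_0=Y$ and $f_0=g_0=\mathrm{id}$. Let $\mathcal V=f(\mathrm{Crit}f\cup\mathrm{Crit}\,g)$ and
$$\beta=\sum_{j\ge0}d^{-j}(f_j)_*g_j^*\Big(\sum_{v\in\mathcal V}\delta_v\Big).$$
This measure is purely atomic, and it is finite because $e<d$. Call $y$ *generic* if $\beta(\{y\})=0$. All but countably many points are generic.

A *branch of order $n$* on a domain $W\subset Y$ is a locally injective map $h=g_n\circ\sigma$, where $\sigma:W\to X_n$ is a holomorphic section of $f_n$. We count branches by their sections. Every branch of order $n$ satisfies $h^*\mu=\kappa^{-n}\mu$. At a generic point there are $d^n$ germs of branches of order $n$.

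**Lemma 3.1.** *Let $W$ be a simply connected domain, $W'\Subset W$, $y\in W$ generic, and $\varepsilon>0$. For large $n$, a proportion at least $1-\beta(W)-\varepsilon$ of the germs of order $n$ at $y$ extend to branches $h$ on $W$ with $\operatorname{diam}h(W')<\varepsilon$.*

*Proof.* A branch of order $j$ on $W$ that omits $\mathcal V$ gives $d$ branches of order $j+1$. Distinct sections have disjoint images. So each branch of order $j$ that meets $\mathcal V$ contributes at least $d^{-j}$ to the $j$-th term of $\beta(W)$. Hence there are at least $(1-\beta(W))d^n$ branches of order $n$ on $W$.

Normalise the area of $Y$ to be 1. The areas of the images of these branches sum to at most $e^n$. So all but $\kappa^{-n/2}d^n$ of them have area at most $\kappa^{-n/2}$. A sequence of maps whose image areas tend to zero is normal by (F4), and all its limits are constant. This gives the bound on diameters. ∎

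**Lemma 3.2.** *The measure $\mu$ has continuous local potentials and is the only solution without atoms. For generic $y$ we have $d^{-n}\sum_h\delta_{h(y)}\to\mu$, where $h$ runs over the germs of order $n$ at $y$.*

*Proof.* Let $M=d^{-1}g_*f^*$. For every smooth probability measure $\omega$, the form $f^*\omega/d-g^*\omega/e$ is $dd^c$ of a smooth function. Applying $g_*$ gives $M\omega-\omega=dd^c\psi$ with $\psi$ continuous. On continuous functions, $M$ has norm at most $1/\kappa$. Therefore $M^n\omega$ converges to a measure $\mu_\infty$ with continuous local potentials. The limit does not depend on $\omega$, since two choices differ by $dd^c$ of a smooth function.

Let $\varphi$ be smooth and put $\varphi_n(y)=\int\varphi\,d(M^n\delta_y)$. For generic $y$, this is the average of $\varphi(h(y))$ over the germs of order $n$. Choose discs $y\in W'\Subset W$ with $\beta(W)<\varepsilon$. By Lemma 3.1, for large $n$ we have $|\varphi_n(y)-\varphi_n(y')|\le C_\varphi\varepsilon$ for all generic $y'\in W'$. Averaging in $y'$ against a smooth probability measure supported in $W'$ shows that $\varphi_n(y)\to\int\varphi\,d\mu_\infty$.

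Any solution $\mu'$ without atoms satisfies $M\mu'=\mu'$ and is carried by generic points. By dominated convergence, $\int\varphi\,d\mu'=\int\varphi_n\,d\mu'\to\int\varphi\,d\mu_\infty$. So $\mu'=\mu_\infty$. ∎

**Lemma 3.3.** *Every open set meeting $J$ contains a point $o\in J$ with a coordinate $z$, centred at $o$, in which some branch of order $n\geq1$ is $z\mapsto\lambda z$ with $0<|\lambda|<1$.*

We call this a *scaling coordinate*.

*Proof.* The measures $\beta$ and $\mu$ are mutually singular. By the Besicovitch differentiation theorem, the open set contains a disc $W$, centred at a generic point $y\in J$, with $\beta(W)<\mu(W)$. Choose concentric discs $W''\Subset W'\Subset W$ with $\mu(W'')>\beta(W)$.

By Lemmas 3.1 and 3.2, some branch $h$ on $W$ has $h(y)\in W''$ and $h(W')\Subset W'$. Its iterates converge on $W'$ to an attracting fixed point $o$. We have $o=\lim h^k(y)\in J$, and $h'(o)\neq0$ because branches are locally injective. Koenigs' theorem gives the coordinate. ∎

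**Definition.** The measure $\mu$ is *rigid* if, for every coordinate disc $D$ with $0<\mu(D)<1/2$, only finitely many non-constant holomorphic maps $h:D\to Y$ satisfy $h^*\mu=\mu|_D$.

## 4. Rigid measures

### 4.1 The group of correspondences

We use a standard formalism; see [S, §6.3] and [K]. Let $k=\mathbb C(Y)$, let $\bar k$ be an algebraic closure, and let $\mathcal G=\mathrm{Aut}(\bar k/\mathbb C)$ with the topology of pointwise convergence. This group is locally compact and totally disconnected, and $K=\mathrm{Gal}(\bar k/k)$ is a compact open subgroup.

By Galois theory, the fixed field of a compact open subgroup $U$ is the function field of a compact Riemann surface $Y_U$. An inclusion $V\subset U$ gives a map $Y_V\to Y_U$ of degree $[U:V]$. Let $m$ be the left Haar measure with $m(K)=1$, and define the homomorphism $\Delta$ by $m(sUs^{-1})=\Delta(s)m(U)$.

For $s\in\mathcal G$, the embedding $s|_k$ defines maps $p_s:Y_V\to Y$ for all compact open $V\subset sKs^{-1}$. Taking $V=K\cap sKs^{-1}$, we get a pair $(f_s,g_s)=(p_s,p_1)$ with
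$$\deg g_s=m(KsK),\qquad \deg f_s/\deg g_s=\Delta(s).$$
The map $(g_s,f_s)$ is birational onto a curve $C_s\subset Y\times Y$. Every $\mathbb C$-embedding $k\to\bar k$ extends to an element of $\mathcal G$. Hence $KsK\mapsto C_s$ is a bijection from double cosets to irreducible curves dominating both factors.

The image of $(p_s,p_{ss'})$ is $C_{s'}$. It follows that, for any probability measure $\nu$ on $Y$,
$$G_\nu=\{s\in\mathcal G:\ p_s^*\nu\text{ is proportional to }p_1^*\nu\}$$
is a subgroup. It contains $K$, so it is open and closed. It consists of the $s$ for which $\nu$ is a solution for $(f_s,g_s)$.

### 4.2 The ramification distance

For compact open subgroups $U,V$ put
$$\chi(U)=m(U)\,(2\,\mathrm{genus}(Y_U)-2),\qquad r(U,V)=\chi(U\cap V)-\chi(U),$$
and $\rho(U,V)=r(U,V)+r(V,U)$. By the Riemann–Hurwitz formula,
$$r(U,V)=m(U\cap V)\cdot\deg\mathrm{Ram}(Y_{U\cap V}\to Y_U)\ge0. \tag{2}$$

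**Lemma 4.1.** *The function $\rho$ satisfies the triangle inequality, and $\rho(sUs^{-1},sVs^{-1})=\Delta(s)\rho(U,V)$.*

*Proof.* The second assertion holds because $Y_{sUs^{-1}}\cong Y_U$.

By (2), $\chi$ does not decrease on passing to a subgroup. So
$$r(U,W)\le\chi(U\cap V\cap W)-\chi(U)=r(U,V)+r(U\cap V,W).$$
The curve $Y_{U\cap V\cap W}$ is the normalisation of a component of $Y_{U\cap V}\times_{Y_V}Y_{V\cap W}$. At each of its points, the local degree over $Y_{U\cap V}$ is therefore at most the local degree of $Y_{V\cap W}\to Y_V$ at the image point. Each image point has at most $[V\cap W:U\cap V\cap W]$ preimages. By (2), $r(U\cap V,W)\le r(V,W)$. Thus $r$, and hence $\rho$, satisfies the triangle inequality. ∎

### 4.3 Construction of the rational function

Assume that $\mu$ is rigid. Let $N=G_\mu\cap\ker\Delta$. For $w\in N$ put $|w|=\rho(K,wKw^{-1})$. This function is constant on double cosets of $K$, so it is bounded on compact sets.

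**Lemma 4.2.** *For every $R$, the set $\{w\in N:|w|\le R\}$ is compact.*

*Proof.* Fix finitely many disjoint coordinate discs $D_i$, more than $2R$ in number, with $0<\mu(D_i)<1/2$. If $|w|\le R$, then (2) shows that the total ramification of $g_w$ is at most $R\deg g_w$. Over some $D_i$ it is therefore less than $\frac12\deg g_w$.

A component of $g_w^{-1}(D_i)$ of degree $l\ge2$ carries ramification at least $l-1\ge l/2$. So some component has degree one. It gives a map $h=f_w\circ g_w^{-1}:D_i\to Y$ with $h^*\mu=\mu$, whose graph determines the irreducible curve $C_w$. By rigidity there are finitely many such maps. Hence our set is a finite union of double cosets of $K$. ∎

The group-theoretic part of the next proof is the argument for compacting automorphisms; compare [CCMT].

**Proposition 4.3.** *Let $t\in G_\mu$ with $\Delta(t)>1$. There is a compact open subgroup $U$ such that*
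$$K\subset U\subset tUt^{-1},\qquad N=\bigcup_{n\ge0}t^nUt^{-n}.$$
*Its fixed field is $\mathbb C(A)$ for some $A\in k$, and $t(A)=P(A)$ for a rational function $P$ of degree $\Delta(t)$. In particular $A\circ f_t=P\circ A\circ g_t$.*

*Proof.* Let $\alpha(w)=t^{-1}wt$, an automorphism of $N$, and let $K'=tKt^{-1}$. By Lemma 4.1,
$$|\alpha(w)|=\Delta(t)^{-1}\rho(K',wK'w^{-1})\le\Delta(t)^{-1}\big(|w|+2\rho(K,K')\big).$$
Choose $R>2\rho(K,K')/(\Delta(t)-1)$ and put $\mathcal B=\{w\in N:|w|\le R\}$. This set is compact and contains $K$. We have $\alpha(\mathcal B)\subset\mathcal B$, and every compact subset of $N$ is sent into $\mathcal B$ by all large powers of $\alpha$.

The set $L=\bigcap_{n\geq0}\alpha^n(\mathcal B)$ is compact, contains $1$, and satisfies $\alpha(L)=L$. The compact set $LL^{-1}$ is also equal to its image under $\alpha$. It therefore lies in $\mathcal B$, and hence in every $\alpha^n(\mathcal B)$. So $L$ is a compact subgroup.

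The group $K_0=\bigcap_{l\in L}lKl^{-1}$ is open, since $L$ meets only finitely many cosets of $K$. So $LK_0$ is a compact open subgroup containing $L$. By compactness, $\alpha^n(\mathcal B)\subset LK_0$ for some $n$. The group $U$ generated by $\mathcal B$ is thus an open subgroup of the compact group $\alpha^{-n}(LK_0)$, and is itself compact. It satisfies $\alpha(U)\subset U$ and $N=\bigcup\alpha^{-n}(U)$.

Since $U\subset tUt^{-1}$, the automorphism $t$ maps the fixed field of $U$ into itself, with index $\Delta(t)$. This defines an endomorphism $P$ of $Y_U$ of degree $\Delta(t)>1$. The projection $A:Y\to Y_U$ satisfies $A\circ f_t=P\circ A\circ g_t$.

The genus of $Y_U$ is therefore at most one. If $Y_U$ were a torus, (F2) and Lemma 3.2 would show that $\mu$ is a pull-back of Haar measure. Small translations would then contradict rigidity. So $Y_U\cong\mathbb P^1$. ∎

## 5. Non-rigid measures

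**Proposition 5.1.** *If $\mu$ is not rigid, the pair is flat.*

### Step 1. Local translation invariance

Take distinct maps $h_j:D\to Y$ with $h_j^*\mu=\mu$, where $0<\mu(D)<1/2$. Each omits a set of measure greater than $1/2$. As $\mu$ has no atoms, each omits three uniformly separated points. By (F4) we may assume that $h_j\to h$.

Continuity of the potentials shows that $h$ is non-constant and $h^*\mu=\mu$. Near a point of $J\cap D$ that is not critical for $h$, and for large $j$, the maps $\tau_j=h^{-1}\circ h_j$ are injective, preserve $\mu$, differ from the identity, and converge to it.

Take a scaling coordinate $z$ in their domain, with multiplier $\lambda$ and order $n$. Extend $\mu$ from a neighbourhood of $0$ to a Radon measure $\mu_0$ on $\mathbb C$ by the rule $\mu_0(\lambda E)=\kappa^{-n}\mu_0(E)$. The maps
$$\tau_{j,l}(z)=\lambda^{-l}\tau_j(\lambda^lz)$$
preserve $\mu_0$, and their domains exhaust $\mathbb C$ as $l\to\infty$.

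We may assume that $\tau_j(0)\ne0$ for all $j$. Indeed, suppose that $\tau_j(0)=0$ for all large $j$. Letting $l\to\infty$ shows that $z\mapsto\tau_j'(0)z$ preserves $\mu_0$, and $\tau_j'(0)\ne1$ by (F5). Replace $\tau_j$ by these linear maps, which fix only $0$. Then use a scaling coordinate centred at a different nearby point.

Now choose $l_j\to\infty$ with $|\lambda|\le|\lambda^{-l_j}\tau_j(0)|\le1$. Since $\tau_j'\to1$, a subsequence of $\tau_{j,l_j}$ converges to a translation by some $b\neq0$, and this translation preserves $\mu_0$. The closed group of translations preserving $\mu_0$ contains all the $\lambda^lb$. It is not discrete, so it contains a line. After rotating the coordinate $z=x+iy$, we have
$$\mu_0=dx\otimes\nu(dy)$$
for a measure $\nu$ on $\mathbb R$.

### Step 2. Local similarities are affine

Call a locally injective holomorphic map $\phi$ on a domain a *similarity* if $\phi^*\mu=c\mu$ for some $c>0$. We claim that there is a coordinate disc $O$ meeting $J$ with one of the following properties.

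* **(A)** On $O$, the measure $\mu$ is a constant multiple of area. Every similarity from a domain in $O$ into $O$ is then affine, since $|\phi'|$ is constant.
* **(B)** Every similarity from a domain in $O$ meeting $J$ into $O$ is affine with real derivative.

Start with the coordinate of Step 1, and let $\phi$ be a similarity as in (B). Write $1/\phi'=\xi_1+i\xi_2$. The vector field $\phi^*\partial_x$ preserves $\mu$, so
$$\partial_x\mu=0,\qquad \partial_x(\xi_1\mu)+\partial_y(\xi_2\mu)=0 .$$

Suppose that $\xi_2$ vanishes on $J$. Then $\xi_2\mu=0$, and so $(\partial_x\xi_1)\mu=0$. Thus $1/\phi'$ is real and constant on a horizontal segment of $J$, and hence everywhere. If this happens for every $\phi$, then (B) holds.

Otherwise $\xi_2\neq0$ near some point of $J$, for some $\phi$. There $\partial_y\mu$ is a smooth multiple of $\mu$. Integrating against a test function of $x$ shows that $\nu$ solves a first-order homogeneous linear differential equation with smooth coefficient. So $\mu$ has a smooth positive density near that point. Take a scaling coordinate there, with its own $\lambda$ and $n$. The density $\varrho$ in this coordinate satisfies $|\lambda|^2\varrho(\lambda z)=\kappa^{-n}\varrho(z)$. Setting $z=0$ gives $|\lambda|^2=\kappa^{-n}$, and iterating shows that $\varrho$ is constant. So (A) holds.

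Put $\mathbb F=\mathbb C$ in case (A) and $\mathbb F=\mathbb R$ in case (B).

### Step 3. A global affine structure

Choose an open set $O'\Subset O$ with $\mu(O')=3\varepsilon>0$. Let $\Sigma$ be the finite set of atoms of $\beta$ of mass at least $\varepsilon$. Call a domain *admissible* if it meets $J$ and is relatively compact in a simply connected domain of $\beta$-measure less than $\varepsilon$.

The union of the admissible domains is $Y\setminus\Sigma$. Indeed, any $y\notin\Sigma$ can be joined to a generic point of $J$ by a smooth simple arc whose points other than $y$ are all generic. Thin neighbourhoods of this arc are admissible.

A *chart* on an admissible domain $W$ is a similarity $h:W\to O$. Let $y$ be a generic point lying in two admissible domains $W_1,W_2$, possibly equal. By Lemma 3.2, asymptotically a proportion at least $3\varepsilon$ of the germs at $y$ send $y$ into $O'$. By Lemma 3.1, all but a proportion $2\varepsilon$ extend to both $W_1$ and $W_2$ with images of arbitrarily small diameter. So some germ at $y$ extends to a chart on $W_1$ and to a chart on $W_2$.

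By Step 2, two charts on the same $W$ differ, near a point of $J\cap W$, by an affine map with derivative in $\mathbb F^*$. The same relation then holds on all of $W$. Since generic points are dense, the differentials $dh$ of the charts span a rank one local system $\mathcal L$ of $\mathbb F$-vector spaces on $Y\setminus\Sigma$. Its non-zero sections are nowhere vanishing holomorphic 1-forms.

Near a point of $J$, the composite of a chart and a branch of order one is again a chart. Hence $f^*\mathcal L=g^*\mathcal L$ on some open subset of $X$. By analytic continuation, this holds on the complement of $f^{-1}\Sigma\cup g^{-1}\Sigma$.

### Step 4. An eigenform on a finite cover

The monodromy group of $\mathcal L$ is finitely generated and abelian. If it were infinite, it would surject onto $\mathbb Z$. This would give a non-zero class $v\in H^1(Y\setminus\Sigma,\mathbb C)$ with $f^*v=g^*v$, contradicting Lemma 2.2. So the monodromy is finite.

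Let $\varpi:\tilde Y\to Y$ be the corresponding compactified Galois cover, and put $\tilde\Sigma=\varpi^{-1}\Sigma$. Then $\varpi^*\mathcal L$ has a non-zero section $\omega$ on $\tilde Y\setminus\tilde\Sigma$. A normalised component $\tilde X$ of
$$\{(x,y_1,y_2)\in X\times\tilde Y\times\tilde Y:\ \varpi(y_1)=f(x),\ \varpi(y_2)=g(x)\}$$
gives a pair $(\tilde f,\tilde g)=(y_1,y_2)$ on $\tilde Y$ with degree ratio $\kappa$. By (F1), (F2) and Lemma 3.2, its unique solution without atoms is $\tilde\mu=\varpi^*\mu/\deg\varpi$. By Step 3,
$$\tilde f^*\omega=a\,\tilde g^*\omega\quad\text{for some }a\in\mathbb F^*.$$

The metric $|\omega|$ descends to $Y\setminus\Sigma$, and branches of order $n$ multiply it by $|a|^{-n}$. By Lemma 3.3 some branch has an attracting fixed point outside $\Sigma$. So $|a|>1$.

The form $\omega$ is not exact. If $\omega=d\psi$, then $\psi\circ\tilde f=a\,\psi\circ\tilde g+b$ for a constant $b$. By (1), the probability measure $\psi_*\tilde\mu$ on $\mathbb C$ would be invariant under $z\mapsto az+b$. It would then be a Dirac mass, which is impossible because $\tilde\mu$ has no atoms.

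Apply Lemma 2.2 to the class of $\omega$. In case (A), $|\omega|^2$ is a constant multiple of $\tilde\mu$, so $\omega$ is square integrable and has no residues. In case (B), $a$ is real. So there are two possibilities:

* **(I)** There is a non-zero divisor $D$ of degree zero with $\tilde f^*D=\pm\kappa\,\tilde g^*D$.
* **(II)** There is a non-zero holomorphic form $\eta$ on $\tilde Y$ with $\tilde f^*\eta=a'\tilde g^*\eta$, where $|a'|^2=\kappa$.

### Step 5. Identification of the model

*Case (I).* Lemma 2.3 gives a function $B$ with $(B\circ\tilde f)^q=(B\circ\tilde g)^p$ and $p/q=\pm\kappa$. By uniqueness, $\tilde\mu$ is the normalised pull-back by $B$ of arc length on the unit circle.

A deck transformation $\gamma$ of $\varpi$ preserves $\tilde\mu$. So along a smooth arc of $\{|B|=1\}$ we have $|B\circ\gamma|=1$ and $d\arg(B\circ\gamma)=\pm d\arg B$. Hence $B\circ\gamma=cB^{\pm1}$ with $|c|=1$. With $B_1$ as in (F6), the function $A=(B_1+B_1^{-1})/2$ descends to $Y$.

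Locally write $B_1\circ\tilde g=\exp(i\zeta)$. Then $B_1\circ\tilde f=\exp(\pm i(\kappa\zeta+b))$ with $b$ real. So the pair is flat over $(A,\cos)$.

*Case (II).* Let $H$ be the sum of all subspaces $H_0\subset H^1(\tilde Y,\mathbb C)$ such that $\tilde f^*H_0=\tilde g^*H_0$. It is the largest such subspace, and it contains $\eta$. By maximality, $H$ is stable under $\mathrm{Aut}(\mathbb C)$ acting on coefficients, and under the Hodge star operator. So $H$ is defined over $\mathbb Q$, and $H=H^{1,0}\oplus\overline{H^{1,0}}$ with $H^{1,0}$ a space of holomorphic forms.

Define $T$ on $H^{1,0}$ by $\tilde f^*\theta=\tilde g^*T\theta$. Then $\kappa^{-1/2}T$ is unitary for the $L^2$ norm, so $T$ is diagonalisable. For each eigenform $\theta$, the normalised measure $|\theta|^2$ is a solution without atoms, so it equals $\tilde\mu$. The ratio of two eigenforms thus has constant modulus and is constant. Therefore $H=\mathbb C\eta\oplus\mathbb C\bar\eta$.

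Since $H$ is rational, the periods of $\eta$ form a lattice $\Lambda_0$. The periods of $\tilde f^*\eta$ and of $\tilde g^*\eta$ have finite index in $\Lambda_0$. So $a'\Lambda_0$ is commensurable with $\Lambda_0$.

Deck transformations preserve $|\eta|^2$, so they multiply $\eta$ by constants. Hence the map $I=\int\eta:\tilde Y\to\mathbb C/\Lambda_0$ is equivariant with respect to a finite group of automorphisms of the torus. Let $\Gamma$ be the group of their lifts to $\mathbb C$, with $z\mapsto-z$ adjoined if they are all translations. Let $\pi$ be the corresponding Lattès model. Then $A=\pi\circ I$ descends to $Y$, and locally $I\circ\tilde f=a'\,I\circ\tilde g+b$. So the pair is flat over $(A,\pi)$. This proves Proposition 5.1. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Clearly 2 implies 1. Conversely, a solution with infinite support has a non-zero non-atomic part by (F3) and Lemma 2.1. If there are two distinct solutions with finite support, apply Lemma 2.3(2) to their difference. So 1 implies 2.

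Assume 2, and let $\mu$ be the solution. It is unique by Lemma 3.2. If $\mu$ is rigid, choose $t$ such that $C_t$ is the image of $(g,f)$. Then Proposition 4.3 gives 3(a). If $\mu$ is not rigid, Proposition 5.1 gives 3(b).

Assume 3(a). Then $\deg P=\kappa\ge2$ and $P^*\mu_P=\kappa\mu_P$. So $A^*\mu_P/\deg A$ is a solution, and it has no atoms.

Assume 3(b). The functions $\pi(az+b)$ and $\pi(z)$ have a common group of periods, of rank one in the Chebyshev model and rank two in a Lattès model. So they define a pair whose source is a sphere or a torus. Both pull $\nu_\pi$ back to a multiple of $\ell$, so $\nu_\pi$ is a solution for that pair. That pair has the same image curve as $(A\circ f,A\circ g)$. By (F1) and (F2), $A^*\nu_\pi/\deg A$ is a solution for $(f,g)$. This last argument applies to flat pairs of any degrees. ∎

**Proof of Theorem 2.** Suppose that $\mu$ is rigid. By Proposition 4.3, every element greater than 1 of the non-trivial group $\Delta(G_\mu)$ is an integer. So this group is cyclic. Choose $t\in G_\mu$ such that $\Delta(t)>1$ generates it, and take $U,A,P$ from Proposition 4.3. Then $\mu=A^*\mu_P/\deg A$ by Theorem 1.

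Let $s\in G_\mu$ with $\Delta(s)\ge1$. Write $s=wt^j$ with $w\in N$ and $j\ge0$. For all large $n$, the element $w$ lies in $t^nUt^{-n}$, so it fixes $t^n(A)=P^n(A)$. Therefore
$$s(P^n(A))=w\,t^{n+j}(A)=P^{n+j}(A).$$
This is the identity in (a). Conversely, that identity implies (1), because $P^*\mu_P=(\deg P)\mu_P$.

Suppose that $\mu$ is not rigid. Then $\mu=A^*\nu_\pi/\deg A$ by Proposition 5.1 and Theorem 1. We have seen that $\mu$ is a solution for every pair that is flat over $(A,\pi)$.

Conversely, let $\mu$ be a solution for $(f,g)$. Near a general point of the support of $g^*\mu$, write $A\circ g=\pi(\zeta)$ and $A\circ f=\pi(\zeta')$, where $\zeta,\zeta'$ are local coordinates. Equation (1) says that $\zeta'^*\ell=\kappa\,\zeta^*\ell$. So $\zeta'=a\zeta+b$.

In the Chebyshev model, $a=\pm\kappa$ and $b$ is real, and the sign is immaterial because $\cos$ is even. In a Lattès model, $|a|^2=\kappa$. Moreover $\pi(z)$ and $\pi(az+b)$ are algebraically dependent, so $\pi(az+b)$ takes finitely many values on a coset of $\Lambda$. Hence $a\Lambda$ is commensurable with $\Lambda$. ∎

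## 7. Equal degrees and compact sets

We use a theorem of Losert [Lo]: *a compactly generated locally compact group of polynomial growth has a compact normal subgroup whose quotient is a Lie group.* If the group is totally disconnected, the quotient is discrete, so that subgroup is open.

**Proof of Theorem 3.** Assume 2. If $A\circ f=c\cdot(A\circ g)$, the normalised pull-backs of $\delta_0$ and $\delta_\infty$ by $A$ are solutions. In the flat case, those of $\nu_{\cos}$ and $\delta_\infty$ are solutions. So 1 holds.

Now assume 1.

*Case 1: all solutions are purely atomic.* By Lemma 2.1 there are two distinct solutions with finite support. Their difference $D$ satisfies $f^*D=g^*D$. By Lemma 2.3(1), either $B\circ f=c\cdot(B\circ g)$ for a non-constant $B$, and we are done, or $f^*\eta=g^*\eta$ for a holomorphic form $\eta\neq0$.

In the latter case, let $\theta$ be the unique form with simple poles, residue divisor $D$ and purely imaginary periods. By uniqueness on $X$, we have $f^*\theta=g^*\theta$. So $A=\theta/\eta$ is non-constant and $A\circ f=A\circ g$.

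*Case 2: there is a solution $\mu$ without atoms.* By Lemma 2.1 there is also a solution $\nu$ with rational masses, supported on one finite orbit $S$. For $y\in S$, choose positive integers $m_y$, inversely proportional to $\nu(\{y\})$ and divisible by all local degrees of $f$ and $g$. For $x\in f^{-1}S=g^{-1}S$, equation (1) lets us define
$$m_x=m_{f(x)}/\deg_xf=m_{g(x)}/\deg_xg .$$
Choose germs $q_y:(\mathbb C,0)\to(Y,y)$ and $q_x:(\mathbb C,0)\to(X,x)$ of degrees $m_y$ and $m_x$. Extracting roots gives invertible germs $\phi_x,\psi_x$ with
$$f\circ q_x=q_{f(x)}\circ\phi_x,\qquad g\circ q_x=q_{g(x)}\circ\psi_x .$$
Consider the groupoid of germs with object set $S$, generated by the arrows $\phi_x\psi_x^{-1}:g(x)\to f(x)$ and the deck transformations of the $q_y$. There are finitely many generators, and all arrows preserve the measures $q_y^*\mu$.

An arrow $y\to y$ with derivative 1 is the identity. If $y\in\operatorname{supp}\mu$, this is (F5). Otherwise, solve $dd^cu=\nu-\mu$. The function $u\circ f-u\circ g$ is harmonic, hence constant. So the arrow preserves $q_y^*\partial u$, a meromorphic germ with a simple pole. In a coordinate in which this form is $c\,dz/z$, the arrow is linear, which proves the claim.

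An arrow is therefore determined by its source, its target and its derivative. So the number of arrows of word length at most $n$ grows polynomially in $n$.

Choose $t$ such that $C_t$ is the image of $(g,f)$. Put $\Omega=K\{1,t,t^{-1}\}K$ and $G=\bigcup_n\Omega^n$. By §4.1, $m(\Omega^n)$ is the sum of $\deg g_s$ over the double cosets $KsK\subset\Omega^n$. For all but finitely many $y'\in Y$, it is thus at most the number of points reached from $y'$ by at most $n$ applications of $f\circ g^{-1}$ or $g\circ f^{-1}$.

Take $y'=q_y(z)$ with $z$ small enough, depending on $n$. Every point reached has the form $q_{y_1}(\tau z)$ for an arrow $\tau:y\to y_1$ of length at most $2n$. So $G$ has polynomial growth. By Losert's theorem it has a compact open normal subgroup $C$.

The group $G$ acts on $Z=Y_C$. Pull $\mu$ and $\nu$ back to $Y_V$ for an open subgroup $V\subset K\cap C$, normalise, and push forward to $Z$. The resulting measures do not depend on $V$. They are $G$-invariant because $G\subset G_\mu\cap G_\nu$. One has no atoms and the other has finite support.

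If $G$ acts on $Z$ through a finite group, a non-constant invariant function $A$ lies in $k$ and satisfies $A\circ f=A\circ g$.

Otherwise an infinite group of automorphisms of $Z$ preserves a non-empty finite set, so $Z\cong\mathbb P^1$. The stabiliser in $\mathrm{PGL}_2(\mathbb C)$ of a probability measure without atoms is compact. An infinite group of rotations of the sphere with a finite orbit preserves an axis. So in a suitable coordinate $B$ on $Z$, the group $G$ acts by maps $B\mapsto cB^{\pm1}$ with $|c|=1$. Apply (F6) to the finite image of $K$. Then $A=(B_1+B_1^{-1})/2$ lies in $k$, and $t(B_1)=cB_1^{\pm1}$ with $|c|=1$. So the pair is flat over $(A,\cos)$. ∎

**Proof of Corollary 4.** Let $u$ be the Green function of $E$ with pole at infinity, regarded as a subharmonic function on $\mathbb C$. Since the pole divisors are proportional, $u\circ f/d-u\circ g/e$ is bounded, and it is harmonic outside $f^{-1}(E)$. It tends to zero at all points of $f^{-1}(E)$ outside a polar set. By the extended maximum principle it vanishes almost everywhere. So the equilibrium measure of $E$ and $\delta_\infty$ are two distinct solutions. Apply Theorem 1 or Theorem 3. ∎
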